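\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}

\title{A Liouville Theorem for Steady Navier--Stokes Flows with Decay of the Radial Velocity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded solution of the stationary Navier--Stokes equations in $\R^3$ is shown to vanish if its radial component is $O(|x|^{-1+\delta})$, where $\delta>0$ is a small absolute constant. We assume no symmetry, no finite Dirichlet integral, and no decay of the other two components. These components may even grow like $|x|^\gamma$ for any $\gamma<1$, with $\delta$ depending on $\gamma$, and this range of $\gamma$ is sharp. In exterior domains, the same hypotheses force the whole velocity to decay.
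\end{abstract}

\section{Introduction}

We study smooth solutions of the stationary Navier--Stokes system
\begin{equation}\label{nse}
u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \dv u=0
\end{equation}
in $\R^3$. The Liouville problem asks whether every bounded solution is constant. The answer is positive for plane flows and for axially symmetric flows without swirl \cite{KNSS}, and under additional conditions for flows periodic in one direction \cite{BGWX}. The general problem is open.

For flows with no special structure, the known theorems assume that the whole velocity field is small at infinity in some sense. Our starting point is the following result of Seregin.

\begin{theorem}[\cite{Ser18}]\label{seregin}
Let $u=\rot\Psi$ be a smooth solution of \eqref{nse} in $\R^3$, with $\dv\Psi=0$. Suppose that, for some $t>3$ and $a<\frac{t-3}{6(t-1)}$,
$$
\sup_{R>0}R^{-a}\Big(\frac1{|B(R)|}\int_{B(R)}|\Psi-[\Psi]_{B(R)}|^t\,dx\Big)^{1/t}<\infty .
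$$
Then $u\equiv0$.
\end{theorem}

Here $B(R)$ is the ball of radius $R$ centred at the origin, and square brackets denote a mean value. Theorem \ref{seregin} and the Morrey type criteria of \cite{Ser18} have been improved in \cite{Tsai,BY,CY}, among other papers. Conditions of this kind give an upper bound for the energy flux through large spheres, from which one deduces that the flux tends to zero.

We prove a theorem in which only one scalar component of the velocity is assumed to decay.

\begin{theorem}\label{main1}
Let
\begin{equation}\label{range}
0\le\gamma<1,\qquad 0\le\delta\le 10^{-5}(1-\gamma).
\end{equation}
Let $u$ be a smooth solution of \eqref{nse} in $\R^3$ such that
\begin{equation}\label{growth}
\limsup_{R\to\infty}R^{-\gamma}\Big(\frac1{R^3}\int_{B(2R)\setminus B(R)}|u|^2dx\Big)^{1/2}<\infty
\end{equation}
and
\begin{equation}\label{radial}
\limsup_{|x|\to\infty}|x|^{-\delta}\,|x\cdot u(x)|<\infty .
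\end{equation}
Then $u\equiv0$.
\end{theorem}

\begin{remark}
Every bounded solution satisfies \eqref{growth} with $\gamma=0$. The restriction $\gamma<1$ is sharp: a rigid rotation $u=b\times x$ solves \eqref{nse} and has $x\cdot u=0$. Condition \eqref{radial} is invariant under the Navier--Stokes scaling for $\delta=0$ and supercritical for $\delta>0$. No smallness is required.
\end{remark}

Theorem \ref{main1} comes from a decay estimate which uses the equations only near infinity.

\begin{theorem}\label{main2}
Let $u$ be a smooth solution of \eqref{nse} outside a ball, and let \eqref{range}--\eqref{radial} hold. Then, for large $|x|$,
$$
|u(x)|\le C|x|^{-1+K\delta/(1-\gamma)},\qquad K=31000.
$$
In particular, if \eqref{growth} holds and $x\cdot u$ is bounded, then $u=O(|x|^{-1})$.
\end{theorem}

\begin{remark}
The rate $|x|^{-1}$ is attained by the Landau solutions, see \cite{Sv11}. The numbers $10^{-5}$ and $K$ have not been optimized. The full Liouville problem for bounded solutions would require $\delta=1$, and it is not solved here.
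\end{remark}

A related open problem asks whether $u\equiv 0$ if
\begin{equation}\label{D}
\int_{\R^3}|\nabla u|^2dx<\infty,\qquad u(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
This is true if, in addition, $u\in L^{9/2}$ \cite{Galdi}; see \cite{CW,Lee} for logarithmic refinements. Within the class \eqref{D}, criteria involving one component are known. Liu and Luo \cite{LL} assume $u_3\in L^{3/2,\infty}$. The closest result to ours is due to Vergara-Hermosilla \cite{VH}, who assumes that $u_r=u\cdot x/|x|$ belongs to $L^q$ with $3/2<q\le3$. There \eqref{D} gives $u\in L^6$, and the energy flux tends to zero by H\"older's inequality.

Our condition \eqref{radial} is pointwise, so it does not formally contain that of \cite{VH}. However, it allows slower decay than $L^3$ does, and we do not assume \eqref{D}. Even for bounded $u$ and $\delta=0$, our hypotheses only bound the energy flux through $\partial B(R)$ by a multiple of $R$.

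The proof therefore uses a different mechanism. If $u$ is much larger than $u_r$, then at large scales it is close to a steady Euler flow $(w,q)$ tangent to concentric spheres. For such a flow, $r\partial_rq=|w|^2$. The curvature of the sphere forces the minimum of $q$ on each sphere to be attained at a stagnation point. Hence this minimum does not depend on $r$. On the other hand, a determinant inequality for the stress tensor shows that the solid angle in which $q$ is near its minimum shrinks almost like $r^{-2}$. Viscosity prevents the formation of such small angular scales unless the velocity grows almost linearly.

Three ingredients have earlier sources. Equation \eqref{zeta} for $x\cdot\rot u$ is classical in dynamo theory \cite{Backus}. Identity \eqref{curv} is a spherical counterpart of the relation between pressure and flow angle for plane Euler flows, see \cite{HN,GXX,GLXX}. Lemma \ref{det} adapts to the sphere \v Sver\'ak's theorem \cite{Sv92} that the determinant, restricted to symmetric matrices of a given index, is quasiconvex. Homogeneous Euler flows tangent to spheres were studied by Shvydkoy \cite{Shv}; we assume no homogeneity.

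\section{Proof of Main Results}

Let $S$ be the unit sphere. We write $x=e^s\sigma$ with $\sigma\in S$, and regard functions of $x$ also as functions of $(s,\sigma)$. Norms on cylinders $I\times S$ refer to the measure $ds\,d\sigma$. Operators on $S$ carry the subscript $S$, and $\nabla_XY$ is the covariant derivative on $S$. We set
$$
A(a,b)=\{e^a<|x|<e^b\},\qquad \mu(s)=\|u\|_{L^2((s,s+1)\times S)},
$$
and
$$
h=x\cdot u,\qquad \omega=\rot u,\qquad \zeta=x\cdot\omega .
$$
The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

\subsection{Caccioppoli Type Inequalities}

In this subsection, $u$ is a smooth solution of \eqref{nse} in the closure of $A(-3,4)$, and $P,U\ge1$ are numbers such that
\begin{equation}\label{PU}
|h|\le P\quad\text{in }A(-3,4),\qquad \|u\|_{L^2(A(-3,4))}\le U .
\end{equation}

\begin{lemma}\label{cacc}
Let $A=A(-2,3)$. Then
$$
\|u\|_{H^1(A)}\le CPU,\qquad \|u\|_{L^3(A)}^2+\|p-[p]_A\|_{L^{3/2}(A)}\le CPU^2,
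$$
and
$$
\|\zeta\|_{H^1(A(0,1))}\le CP^2U .
$$
\end{lemma}

\begin{proof}
For a smooth compactly supported $\varphi$ and any constant $p_0$,
\begin{equation}\label{energy}
\int\varphi|\nabla u|^2=\frac12\int|u|^2\Delta\varphi+\int\Big(\frac{|u|^2}2+p-p_0\Big)u\cdot\nabla\varphi .
\end{equation}
For $2\le a<b\le3$, let $A_a=A(-a,1+a)$ and $X(a)=\|\nabla u\|_{L^2(A_a)}$. Choose a radial cut-off function $\varphi$, equal to $1$ in $A_a$ and supported in $A_b$. Since $\varphi$ is radial, $|u\cdot\nabla\varphi|\le CP/(b-a)$.

We have $\nabla p=\dv(\nabla u-u\otimes u)$. The standard pressure estimate (see \cite[Ch.~III]{Galdi}) and the inequality $\|u\|_3^2\le\|u\|_2\|u\|_6$ give, uniformly in $b\in[2,3]$,
\begin{equation}\label{press}
\|u\|^2_{L^3(A_b)}+\|p-[p]_{A_b}\|_{L^{3/2}(A_b)}\le CU(U+X(b)).
\end{equation}
By \eqref{energy} and Young's inequality,
$$
X(a)^2\le\frac12X(b)^2+\frac{CP^2U^2}{(b-a)^2}.
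$$
The usual iteration \cite{Giaq} yields $X(2)\le CPU$. Together with \eqref{press}, this proves the first two estimates.

Next, take the scalar product of the vorticity equation with $x$. Since
$$
x\cdot\Delta\omega=\Delta\zeta,\quad x\cdot(u\cdot\nabla\omega)=u\cdot\nabla\zeta-u\cdot\omega,\quad x\cdot(\omega\cdot\nabla u)=\omega\cdot\nabla h-u\cdot\omega,
$$
we obtain
\begin{equation}\label{zeta}
u\cdot\nabla\zeta-\Delta\zeta=\dv(h\omega).
\end{equation}
Test this with $\varphi^2\zeta$, where $\varphi$ is radial, equal to $1$ in $A(0,1)$ and supported in $A$:
$$
\int\varphi^2|\nabla\zeta|^2=\frac12\int\zeta^2(\Delta\varphi^2+u\cdot\nabla\varphi^2)-\int h\,\omega\cdot\nabla(\varphi^2\zeta).
$$
Hence $\int\varphi^2|\nabla\zeta|^2\le CP^2\int_A|\omega|^2\le CP^4U^2$.
\end{proof}

Write $u=u_r\sigma+u_T$. For each $s$, let $\mathbb Pu(s)$ be the orthogonal projection of $u_T(s,\cdot)$ in $L^2(S)$ onto the divergence free tangent fields.

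\begin{lemma}\label{tor}
Under \eqref{PU},
$$
\int_0^1\Big(\|\mathbb Pu\|^2_{H^2(S)}+\|\partial_s\mathbb Pu\|^2_{H^1(S)}\Big)ds\le CP^4U^2
$$
and
$$
\|u-\mathbb Pu\|_{L^2((0,1)\times S)}\le CPU^{1/2}.
$$
\end{lemma}

\begin{proof}
We have $\dv_S\mathbb Pu=0$ and $\rot_S\mathbb Pu=\rot_Su_T=\zeta$. There are no nonzero harmonic tangent fields on $S$, so the first estimate follows from elliptic regularity and Lemma \ref{cacc}.

Incompressibility reads $(\partial_s+2)u_r+\dv_Su_T=0$. Therefore
$$
u_T-\mathbb Pu=-e^{-2s}\partial_sG,\qquad G=e^{2s}\nabla_S\Delta_S^{-1}(u_r-[u_r]_S).
$$
In the norm of $L^2((0,1)\times S)$, the second formula gives $\|G\|\le CP$. The first gives $\|\partial_s^2G\|\le C(\|u\|+\|\partial_su\|)\le CPU$. By interpolation in $s$,
$$
\|\partial_sG\|^2\le C\|G\|\big(\|G\|+\|\partial_s^2G\|\big)\le CP^2U .
$$
Since also $\|u_r\|\le CP$, the second estimate follows.
\end{proof}

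\subsection{Two Lemmas on the Sphere}

The first lemma locates the minimum of the pressure in an approximate Euler flow.

\begin{lemma}\label{stag}
Let $w$ be a smooth divergence free tangent field on $S$, let $q$ be a smooth function, and set $f=\nabla_ww+\nabla_Sq$. Assume that
$$
\|w\|_{W^{1,4}(S)}\le L,\qquad\|f\|_{L^4(S)}\le\theta,\qquad 0<\theta\le1\le L .
$$
Then there is a point $\sigma\in S$ such that
$$
|w(\sigma)|^2\le\tau,\qquad q(\sigma)\le\min_Sq+\tau,\qquad\text{where }\tau=C_1L^2\theta^{1/3}
$$
and $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
On a surface of curvature $1$, every tangent field $n$ satisfies Bochner's identity
$$
\dv_S\big(\nabla_nn-(\dv_Sn)n\big)=1-2\det\nabla n .
$$
If $|n|=1$, the determinant vanishes. Take $n=w/|w|$. Since $\dv_Sw=0$, we have $\dv_Sn=-n\cdot\nabla_S|w|/|w|$, and the field in parentheses equals $\nabla_ww/|w|^2$. Thus
\begin{equation}\label{curv}
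\dv_S\frac{f-\nabla_Sq}{|w|^2}=1\qquad\text{wherever }w\ne0 .
\end{equation}

Suppose that the required point does not exist. Then $|w|^2>\tau$ on the support of $G=(\min q+\tau-q)_+$. Testing \eqref{curv} with $G$, we find
$$
\int_SG=\int_{\{G>0\}}\frac{\nabla_Sq\cdot(f-\nabla_Sq)}{|w|^2}\le\frac1{4\tau}\int_S|f|^2\le\frac{C\theta^2}\tau .
$$
On the other hand, $\|\nabla_Sq\|_{L^4}\le CL^2$, so $q$ has $C^{1/2}$ seminorm at most $CL^2$. Hence $G\ge\tau/2$ on a cap of radius $c\min\{1,\tau^2L^{-4}\}$. For $C_1\ge1$ we get
$$
C_1^2\theta^2\le\tau^2\min\{1,\tau^4L^{-8}\}\le C\theta^2 ,
$$
with $C$ independent of $C_1$. This is false if $C_1$ is large.
\end{proof}

The second lemma concerns stress tensors in equilibrium. We write $\lambda^-=\max\{-\lambda,0\}$.

\begin{lemma}\label{det}
Let $T$ be a smooth symmetric tensor field on $S$ with $\dv_ST=0$ and eigenvalues $\lambda_1\le\lambda_2$. Assume that $\lambda_1\ge-\kappa$ for some $\kappa>0$, and that $\int_S\tr T\ge1/4$. Then
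\begin{equation}\label{detineq}
(1-C\kappa^2)\int_S(\lambda_1^-)^2\le\int_S\lambda_1^-(\lambda_2-\lambda_1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a stress function.} The tensor $B=(\tr T)I-T$ has the same eigenvalues as $T$. In two dimensions, $\dv_ST=0$ is equivalent to the Codazzi equation $(\nabla_XB)X'=(\nabla_{X'}B)X$. Together with the symmetry of $B$, this says that the $\R^3$-valued form $X\mapsto BX$ is closed. So $B=dY$ for a smooth map $Y:S\to\R^3$. Define
$$
\Phi(x)=x\cdot Y(x/|x|).
$$
This function is homogeneous of degree one. Since $dY$ is tangent to $S$, we have $\nabla\Phi(x)=Y(x/|x|)$. Thus $\nabla^2\Phi(\sigma)$ equals $B$ on $\sigma^\perp$ and annihilates $\sigma$. In particular, $\Delta_S\Phi+2\Phi=\tr T$, and so $\int_S\Phi\ge1/8$.

\emph{Step 2: good directions.} For $\nu\in S$, let $\Gamma_\nu=S\cap\nu^\perp$. Call $\nu$ good if $\int_{\Gamma_\nu}\Phi>0$. We claim that the other directions have measure at most $C\kappa^2$.

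The function $\Phi_\kappa=\Phi+\kappa|x|$ has nonnegative Hessian away from the origin. By continuity it is convex in $\R^3$, so it is the support function of a compact convex set. Since $\int_S\Phi_\kappa\ge1/8$, this set contains a segment of length $c$. If $n\in S$ is the direction of the segment, then $\Phi_\kappa(\sigma)+\Phi_\kappa(-\sigma)\ge c|n\cdot\sigma|$. Consequently
$$
\int_{\Gamma_\nu}\Phi\ge c|n\times\nu|-2\pi\kappa ,
$$
and the claim follows.

\emph{Step 3: counting critical points.} Fix a good $\nu$. Let $Y_\nu$ be the orthogonal projection of $Y$ onto $\nu^\perp$, and let $S_\nu=\{\sigma\in S:\sigma\cdot\nu>0\}$. Almost every $a\in\nu^\perp$ is a regular value of $Y_\nu$ and lies outside the curve $Y_\nu(\Gamma_\nu)$. For such $a$, consider
$$
g(y)=\Phi(\nu+y)-a\cdot y,\qquad y\in\nu^\perp .
$$
With $\sigma=(\nu+y)/|\nu+y|\in S_\nu$, we have $\nabla g(y)=Y_\nu(\sigma)-a$, and $\nabla^2g(y)$ has the same signature as $B(\sigma)$. Hence $|\nabla g|$ is bounded away from zero outside a compact set, and $g$ has finitely many critical points, all nondegenerate.

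Since $\nu$ is good, $\Phi(\sigma_0)>a\cdot\sigma_0$ for some $\sigma_0\in\Gamma_\nu$. Then $g(r\sigma_0)\to+\infty$ as $r\to\infty$. So the set $\{g\ge t\}$ is nonempty for a level $t$ above all critical values.

The lower bound for $|\nabla g|$ gives the Palais--Smale condition, so Morse theory applies \cite{Palais}. Up to homotopy, the plane is obtained from $\{g\ge t\}$ by attaching a $0$-cell for each local maximum, a $1$-cell for each saddle, and a $2$-cell for each local minimum. A $0$-cell adds one connected component, a $1$-cell removes at most one, and a $2$-cell removes none. The initial set is nonempty and the plane is connected. Therefore $g$ has at least as many saddles as local maxima.

The Jacobian of $Y_\nu$ on $S_\nu$ has absolute value $|\lambda_1\lambda_2|\,\sigma\cdot\nu$. Integrating the count over $a$ and using the area formula, we obtain
$$
\int_{\{\lambda_2<0\}}\lambda_1\lambda_2\,(\sigma\cdot\nu)_+\,d\sigma\le\int_{\{\lambda_1<0<\lambda_2\}}|\lambda_1\lambda_2|\,(\sigma\cdot\nu)_+\,d\sigma .
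$$

\emph{Step 4: averaging.} Integrate over good $\nu$. By Step 2, for every $\sigma$ the integral of $(\sigma\cdot\nu)_+$ over good $\nu$ lies between $\pi-C\kappa^2$ and $\pi$. It follows that
$$
\int_{\{\lambda_1<0\}}\lambda_1\lambda_2\le C\kappa^2\int_{\{\lambda_2<0\}}\lambda_1\lambda_2\le C\kappa^2\int_S(\lambda_1^-)^2 .
$$
Where $\lambda_1<0$, we have $\lambda_1\lambda_2=(\lambda_1^-)^2-\lambda_1^-(\lambda_2-\lambda_1)$. This gives \eqref{detineq}.
\end{proof}

\subsection{Approximate Euler Flows Tangent to Spheres}

If $M$ is a symmetric matrix field with $M\sigma=0$ and $q$ is a function, then
\begin{equation}\label{split}
|x|\dv(M+qI)=\dv_SM+\nabla_Sq+(\partial_sq-\tr M)\sigma .
\end{equation}
For a divergence free field $w$ tangent to the spheres, the Euler equations thus become $\nabla_ww+\nabla_Sq=0$ and $\partial_sq=|w|^2$. We show that the norms of a nontrivial approximate solution must grow almost like $|x|=e^s$.

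\begin{prop}\label{euler}
For every $\beta\in[1/2,1)$ there is $c_\beta\in(0,1)$ with the following property. Let $\ell,L\ge1$ and
\begin{equation}\label{theta}
0<\theta\le c_\beta(\ell L^2)^{-12}.
\end{equation}
Let $w,q$ be smooth on $[0,\ell+1]\times S$, with $w(s)$ tangent and divergence free on $S$. Assume that, for all $s,s'$,
\begin{gather}
\|w(s)\|_{W^{1,4}(S)}\le L,\qquad\|w(s)-w(s')\|_{L^\infty(S)}\le L|s-s'|^{1/4},\label{e1}\\
\|\nabla_ww+\nabla_Sq\|_{L^4(S)}\le\theta,\qquad\big|\partial_sq-|w|^2\big|\le\theta,\label{e2}
\end{gather}
and that
\begin{equation}\label{e3}
\int_0^1\|w\|^2_{L^2(S)}ds\ge\frac12,\qquad\int_\ell^{\ell+1}\|w\|^2_{H^2(S)}ds\le L^2 .
\end{equation}
Then $L\ge c_\beta e^{\beta\ell}$.
\end{prop}

\begin{proof}
Set $\alpha=\sqrt\beta\in(1/2,1)$.

\emph{Step 1: the minimum of the pressure is almost constant.} Let $m(s)=\min_Sq(s,\cdot)$, and normalize $q$ so that $m(0)=0$. Since $\partial_sq\ge-\theta$, we have $m(s)\ge-2\ell\theta$.

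Let $\sigma_s$ be the point given by Lemma \ref{stag} for $w(s),q(s)$, and let $d=\theta^{1/6}$. If $s\le s'\le s+d$, then $|w(s',\sigma_s)|^2\le2\tau+2L^2d^{1/2}$ by \eqref{e1}. Integrating the second relation in \eqref{e2} along this ray gives
$$
m(s')\le q(s',\sigma_s)\le m(s)+\tau+(s'-s)(2\tau+2L^2d^{1/2}+\theta).
$$
Any point of $[0,\ell+1]$ is reached from $0$ in at most $3\ell/d$ such steps. Therefore
\begin{equation}\label{min}
|m(s)|\le\varepsilon:=C_2\ell L^2\theta^{1/12},\qquad0\le s\le\ell+1 .
\end{equation}
By \eqref{theta}, we may assume that $\varepsilon$ is as small as we like in terms of $\beta$. Taking $C_2\ge C_1\ge1$, we also have $\tau\le\varepsilon$, $\ell\theta\le\varepsilon$ and $L^6\theta\le\varepsilon$.

Since $q(0,\cdot)\ge0$, relations \eqref{e2} and \eqref{e3} give
\begin{equation}\label{mean}
\int_Sq(s,\cdot)\ge\frac12-8\pi\ell\theta\ge\frac14,\qquad1\le s\le\ell+1 .
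\end{equation}

\emph{Step 2: the region of low pressure shrinks.} Fix $s\ge1$. The field $f=\dv_S(w\otimes w+qI)$ is orthogonal to the Killing fields of $S$. These form the kernel of the self-adjoint elliptic operator $X\mapsto\dv_S(\nabla X+\nabla X^{\top})$. Hence there is a smooth symmetric tensor $E$ with
$$
\dv_SE=-f,\qquad\|E\|_{L^\infty}\le C\|E\|_{W^{1,4}}\le C\|f\|_{L^4}\le C\theta .
$$
For a small constant $t>0$, consider the divergence free tensor
$$
T=w\otimes w+(q-t)I+E .
$$
Its eigenvalues satisfy
$$
|\lambda_1-(q-t)|\le C\theta,\qquad\big|\lambda_2-\lambda_1-|w|^2\big|\le C\theta .
$$
If $t$ and $\varepsilon/t$ are small, then \eqref{min} and \eqref{mean} give $\lambda_1\ge-2t$ and $\int_S\tr T\ge1/4$. Thus Lemma \ref{det} applies with $\kappa=2t$. Fix $t=t(\beta)$ so small that the factor in \eqref{detineq} is at least $\alpha$. For
$$
Z(s)=\int_S(t-q)_+^2
$$
we obtain
$$
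\alpha Z\le\int_S(t-q)_+|w|^2+CL^2\theta .
$$
By \eqref{e2}, $Z'=-2\int_S(t-q)_+\partial_sq\le-2\alpha Z+CL^2\theta$. Since $Z(1)\le C$,
\begin{equation}\label{upper}
Z(s)\le Ce^{-2\alpha s}+CL^2\theta,\qquad1\le s\le\ell+1 .
\end{equation}

\emph{Step 3: a lower bound for $Z$.} Constants may now depend on $\beta$. Choose $s\in[\ell,\ell+1]$ with $\|w(s)\|_{H^2(S)}\le L$. At the point $\sigma_s$ we have $|w|\le\sqrt\varepsilon$ and $q\le2\varepsilon$. Let $D$ be the cap of radius $r\le1$ centred at $\sigma_s$. Since $H^2(S)\subset W^{1,2/(1-\alpha)}(S)\subset C^\alpha(S)$,
$$
\sup_D|w|\le\sqrt\varepsilon+CLr^\alpha,\qquad\|\nabla w\|_{L^4(D)}\le CLr^{\alpha-1/2}.
$$
Morrey's inequality and \eqref{e2} now give
$$
\sup_Dq\le2\varepsilon+Cr^{1/2}\|\nabla_Sq\|_{L^4(D)}\le C\varepsilon+C(\sqrt\varepsilon+Lr^\alpha)Lr^\alpha .
$$
Choose $r$ so that $Lr^\alpha$ is a sufficiently small constant depending on $\beta$. Then $q\le t/2$ in $D$, and $Z(s)\ge cr^2\ge cL^{-2/\alpha}$.

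Finally, $L^2\theta\le\varepsilon L^{-4}\le\varepsilon L^{-2/\alpha}$. For small $\varepsilon$, the last term in \eqref{upper} can therefore be absorbed, and $L^{-2/\alpha}\le Ce^{-2\alpha\ell}$. This means $L\ge ce^{\alpha^2\ell}=ce^{\beta\ell}$.
\end{proof}

\subsection{An Estimate in a Long Annulus}

We return to \eqref{nse} and bound the whole velocity by a power of its radial part. In this subsection constants may depend on $\gamma\in[0,1)$, and
$$
k=\frac6{1-\gamma}.
$$

\begin{prop}\label{local}
There is $P_0=P_0(\gamma)\ge 3$ with the following property. Let $P\ge P_0$ and $\ell=k\log P$. Let $u$ be a smooth solution of \eqref{nse} with $|h|\le P$ in the closure of $A(-6,\ell+7)$. Suppose that
\begin{equation}\label{peak}
\mu(s)\le2\max\{e^{\gamma s},e^{-s}\}\,\mu(0),\qquad-6\le s\le\ell+6 .
\end{equation}
Then $\mu(0)\le P^{1250k}$.
\end{prop}

\begin{proof}
Suppose that $U:=\mu(0)>P^{1250k}$. Set
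$$
v=U^{-1}\mathbb Pu,\qquad L=P^2e^{\gamma\ell}=P^{k-4}.
$$

\emph{Step 1: bounds for $v$.} Let $-3\le j\le\ell+3$ and $\Sigma_j=(j,j+1)\times S$. By \eqref{peak}, the solution $e^ju(e^jx)$ satisfies \eqref{PU} with the same $P$ and with $Ce^{(1+\gamma)j}U$ in place of $U$. Apply Lemmas \ref{cacc} and \ref{tor} and scale back. This gives
\begin{gather}
\|u/U\|_{H^1(\Sigma_j)}\le CL,\qquad\|u/U-v\|_{L^2(\Sigma_j)}\le CPU^{-1/2},\label{v1}\\
\int_j^{j+1}\Big(\|v\|^2_{H^2(S)}+\|\partial_sv\|^2_{H^1(S)}\Big)ds\le CL^2 .\label{v2}
\end{gather}
Estimate \eqref{v2} implies $\|v(s)\|_{H^{3/2}(S)}\le CL$ and $\|v(s)-v(s')\|_{H^1(S)}\le CL|s-s'|^{1/2}$. We use the embeddings $H^{3/2}(S)\subset W^{1,4}(S)\subset C^{1/2}(S)$ and, after interpolation, $H^{5/4}(S)\subset L^\infty(S)$. They yield
\begin{equation}\label{v3}
\|v(s)\|_{W^{1,4}(S)}\le CL,\qquad\|v(s)-v(s')\|_{L^\infty(S)}\le CL|s-s'|^{1/4}.
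\end{equation}

Regard $v$ as a vector field in the annulus. Then \eqref{nse} can be written as
\begin{equation}\label{veq}
\dv(v\otimes v+U^{-2}pI)=\dv F,\qquad F=v\otimes v-U^{-2}(u\otimes u-\nabla u).
\end{equation}
By \eqref{v1}, $\|F\|_{L^1(\Sigma_j)}\le CL^2U^{-1/2}$.

\emph{Step 2: mollification.} We average over dilations and rotations, which preserves tangency to the spheres. For $g=(t,O)\in\R\times SO(3)$, set
$$
p^g(x)=p(e^tOx),\quad v^g(x)=O^{\top}v(e^tOx),\quad F^g(x)=O^{\top}F(e^tOx)O .
$$
The first equation in \eqref{veq} holds also for $v^g,p^g,F^g$.

Let $\rho=U^{-1/12}$. Take a smooth probability density $\chi$ on this four-dimensional group, supported within distance $\rho$ of the identity, with $\chi\le C\rho^{-4}$ and $|\nabla\chi|\le C\rho^{-5}$. On $[0,\ell+1]\times S$, let $w,q,M,\bar F$ be the averages of
$$
v^g,\qquad U^{-2}p^g,\qquad v^g\otimes v^g,\qquad F^g
$$
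with respect to $\chi(g)\,dg$, where $dg$ is Haar measure. The field $w(s)$ is tangent and divergence free on $S$, and it inherits the bounds \eqref{v2} and \eqref{v3}. Moreover, $M\sigma=0$ and $\dv(M+qI)=\dv\bar F$.

Infinitesimal dilations and rotations span all directions at each point, and the corresponding derivatives of $\bar F$ can be moved onto $\chi$. Hence
$$
|x||\nabla\bar F|\le C\rho^{-5}\sup_j\|F\|_{L^1(\Sigma_j)}\le CL^2\rho .
$$
By \eqref{split},
\begin{equation}\label{Meq}
|\dv_SM+\nabla_Sq|+|\partial_sq-\tr M|\le CL^2\rho .
\end{equation}
For $g$ in the support of $\chi$, \eqref{v3} gives $|v^g-v|+|w-v|\le CL\rho^{1/4}$. From the identity
$$
M-w\otimes w=\int(v^g-w)\otimes(v^g-w)\,\chi(g)\,dg
$$
and the product rule, we get $\|M-w\otimes w\|_{W^{1,4}(S)}\le CL^2\rho^{1/4}$ for every $s$. Together with \eqref{Meq}, this proves \eqref{e2} with
$$
\theta=CL^2\rho^{1/4}=CL^2U^{-1/48}.
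$$

\emph{Step 3: conclusion.} Since $U>P^{1250k}$ and $1250/48>26$,
$$
\theta\,(\ell L^2)^{12}\le C(\log P)^{12}P^{26(k-4)-26k}\longrightarrow0\qquad\text{as }P\to\infty .
$$
Also, $\|u/U\|_{L^2(\Sigma_0)}=1$, so
$$
\|w\|_{L^2(\Sigma_0)}\ge1-CPU^{-1/2}-CL\rho^{1/4}\ge3/4
$$
for large $P$. Thus Proposition \ref{euler} applies with $\beta=(1+\gamma)/2$ and with $CL$ in place of $L$. It gives
$$
P^{k-4}=L\ge ce^{\beta\ell}=cP^{k-3},
$$
which is impossible if $P_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Constants may now depend on the solution. Choose $s_0\ge0$ and $N\ge1$ so that $u$ is smooth and $|h|\le N|x|^\delta$ for $|x|\ge e^{s_0}$. By \eqref{growth}, $\mu(s)\le Ce^{\gamma s}$ for $s\ge s_0$. Let
$$
\eta=2500k\delta=\frac{15000\,\delta}{1-\gamma}\le0.15 .
$$
We first prove that
\begin{equation}\label{decay}
\sup_{s\ge s_0}e^{(1-\eta)s}\mu(s)<\infty .
\end{equation}

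Suppose not. We select scales at which \eqref{peak} holds, in the manner of P\'olya peaks. The function $W(t)=\max\{e^{\gamma t},e^{-(1-\eta)t}\}$ satisfies $W(t+t')\le W(t)W(t')$. Take $a_i\ge s_0$ with $e^{(1-\eta)a_i}\mu(a_i)\to\infty$. For each $i$, the function $\mu(s)/W(s-a_i)$ is bounded on $[s_0,\infty)$. Let $b_i$ be a point at which it is at least half of its supremum. Then
\begin{equation}\label{peak2}
\mu(b_i+t)\le2W(t)\mu(b_i),\qquad t\ge s_0-b_i .
\end{equation}
Moreover, $2\mu(b_i)\ge W(b_i-a_i)\mu(a_i)\ge e^{-(1-\eta)(b_i-a_i)}\mu(a_i)$. Hence
\begin{equation}\label{large}
e^{(1-\eta)b_i}\mu(b_i)\to\infty ,
\end{equation}
and in particular $b_i\to\infty$.

For large $i$, let $R=e^{b_i}$ and $u_R(x)=Ru(Rx)$. Set $P=C_3R^{2\delta}$ with $C_3=\max\{P_0,e^{14}N^2\}$, and let $\ell=k\log P$. Since $k\delta\le1/2$, in the closure of $A(-6,\ell+7)$ we have
$$
|x\cdot u_R|\le N(e^7P^kR)^\delta\le e^7NR^\delta P^{1/2}\le P .
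$$
By \eqref{peak2}, $u_R$ satisfies \eqref{peak}. Proposition \ref{local} gives
$$
R\,\mu(b_i)\le P^{1250k}=CR^{\eta},
$$
with $C$ independent of $i$. This contradicts \eqref{large} and proves \eqref{decay}.

It follows that, for every large $R$, the solution $u_R$ satisfies \eqref{PU} with
\begin{equation}\label{final}
P=CR^\delta,\qquad U=CR^\eta .
\end{equation}
By Lemma \ref{cacc}, $\|u_R\|_{H^1(A(-2,3))}\le CPU$. Let $\sigma\in S$ and $r=(PU)^{-2}/2$. The solution $\tilde u(y)=ru_R(\sigma+ry)$ then satisfies
$$
\|\tilde u\|_{L^6(B(1))}+\|\nabla\tilde u\|_{L^2(B(1))}\le Cr^{1/2}PU\le C .
$$
Interior regularity for \eqref{nse}, see \cite{Galdi}, gives $|\tilde u(0)|\le C$. Therefore
$$
R|u(R\sigma)|\le C(PU)^2\le CR^{2\delta+2\eta}.
$$
Since $2\delta+2\eta\le31000\,\delta/(1-\gamma)$, the theorem is proved. \qed

\subsection{Proof of Theorem \ref{main1}}

Apply \eqref{energy} to $u_R$, with a radial cut-off function $\varphi$ equal to $1$ in $B(1)$ and supported in $B(2)$. By Lemma \ref{cacc} and \eqref{final},
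$$
R\int_{B(R)}|\nabla u|^2dx=\int_{B(1)}|\nabla u_R|^2dx\le CP^2U^2\le CR^{2\delta+2\eta}.
$$
Here $2\delta+2\eta<1$. Letting $R\to\infty$, we find that $u$ is constant. By Theorem \ref{main2}, the constant is zero. \qed

\end{document}
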